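\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[Maximal tensor products and weak expectations]{On maximal tensor products and weak expectations of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Han's theorem that an operator system is
$({\rm el},\max)$-nuclear exactly when it has the weak expectation
property. The weak expectation comes from a single positive extension
of the evaluation functional on the algebraic tensor product of the
operator system with its dual. The proof needs no Hilbert space
representation of the second dual and no net of approximating maps.
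\end{abstract}

\maketitle

\section{Introduction}

Lance found that the maximal tensor product respects all inclusions of
a given $C^*$-algebra precisely when that algebra has the weak
expectation property (WEP) \cite{L1,L2}. Kavruk, Paulsen, Todorov and
Tomforde carried both conditions over to operator systems
\cite{KPTT1,KPTT2}, where the tensorial one is called
$({\rm el},\max)$-nuclearity. They showed that it follows from the WEP
and left the converse open. The converse was proved by Han
\cite[Theorem 4.1]{H}.

Han places the second dual $\cl S^{**}$ in some $B(H)$, so that its
weak$^*$ topology becomes the weak operator topology, and compresses
$\cl S$ to the finite dimensional subspaces of $H$. He extends each
compression by tensoring with the dual of its range. The extensions
are then made unital, a cluster point is taken, and its range is shown
to lie in $\cl S^{**}$. Bhattacharya \cite[Section 5]{B} and Kavruk
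\cite[Theorem 2.1]{K} obtained versions for a fixed inclusion of
operator systems. They too reach the second dual through such a
representation.

In this paper, we construct the weak expectation in one step. A map
$B(H)\to\cl S^{**}$ extending the canonical inclusion amounts to a
functional on $B(H)\otimes\cl S^*$ extending the evaluation
$x\otimes f\mapsto f(x)$, and its complete positivity amounts to
positivity of that functional on a certain cone. The hypothesis cannot
be applied to $\cl S^*$ itself, which need not have an order unit.
However, each element of the cone involves only one positive matrix
over $\cl S^*$, and the entries of that matrix span a finite
dimensional operator system. Hence the hypothesis shows that the
evaluation is positive, and the Hahn--Banach theorem extends it.

Several ingredients are borrowed. Extending a positive functional from
a maximal tensor product is the method of Lance and Han. The use of
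the evaluation functional is modelled on the classical argument for
projective tensor products of Banach spaces; compare
\cite[Proposition 2.11]{R}. The closest earlier step is the
implication $(5)\Rightarrow(6)$ of \cite[Theorem 2.1]{K}, where Kavruk
tensors with the Effros system, the span of the positive functionals
dominated by one state. He treats one state at a time and returns to
the compression argument to reach $\cl S^{**}$. Our contribution is to
use subsystems of the dual only for checking an inequality, and to
extend on all of $\cl S^*$ at once. Nothing is then left to patch
together.

In section 3, we describe these subsystems of the dual. In section 4,
we prove all the implications of Han's theorem, without using any
result of \cite{H} or \cite{K}, and recall how Lance's theorem follows.

\section{Preliminaries}

Operator systems are understood in the abstract sense of Choi and
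Effros \cite{CE}, and need not be complete. An inclusion of operator
systems is a unital complete order embedding. The symbol $\otimes$
denotes the algebraic tensor product, and the subscript $h$ the
self-adjoint part.

Let $\cl S$ be an operator system. Its dual $\cl S^*$ has the
involution $f^*(x)=\overline{f(x^*)}$ and the matrix order
\begin{equation}\label{dual}
[f_{ij}]\in M_n(\cl S^*)^+ \quad\Longleftrightarrow\quad
\sum_{i,j}f_{ij}(p_{ij})\ge0\ \text{ for all }[p_{ij}]\in M_n(\cl S)^+ .
\end{equation}
Equivalently, $x\mapsto[f_{ij}(x)]$ is completely positive
\cite[Theorem 6.1]{P}. The same rule orders $\cl S^{**}$ as the dual
of $\cl S^*$. This makes $\cl S^{**}$ an operator system and the
canonical map $\iota:\cl S\to\cl S^{**}$ an inclusion
\cite[Section 6]{KPTT2}.

We use three standard facts about functionals. An element of $\cl S$
is positive if every state is nonnegative on it. A positive functional
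$f$ is bounded, with $\|f\|=f(1)$. Finally, every $f\in\cl S^*$ can be
written as
\begin{equation}\label{jordan}
f=f_1-f_2+i(f_3-f_4),\qquad f_k\ge0,\quad \|f_k\|\le\|f\|,
\end{equation}
as one sees by extending $f$ to a $C^*$-algebra and taking Jordan
decompositions.

The maximal tensor product of $\cl S$ and $\cl T$
\cite[Section 5]{KPTT1} is built from the cones
$$D_m=\{\alpha(P\otimes Q)\alpha^*: P\in M_k(\cl S)^+,\
Q\in M_l(\cl T)^+,\ \alpha\in M_{m,kl},\ k,l\in\bb N\}.$$
An element $z$ of $M_m(\cl S\otimes_{\max}\cl T)$ is positive when
$z+\varepsilon1\in D_m$ for all $\varepsilon>0$. For matrix ordered
spaces $V$ and $W$, we put
$$C(V,W)=\Big\{\sum_{i,j=1}^n p_{ij}\otimes q_{ij}:
[p_{ij}]\in M_n(V)^+,\ [q_{ij}]\in M_n(W)^+,\ n\in\bb N\Big\}.$$
Taking direct sums of matrices shows that this is a convex cone in
$(V\otimes W)_h$. If $\alpha=[\alpha_1,\dots,\alpha_k]$ with
$\alpha_i\in M_{m,l}$, then
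$$\alpha(P\otimes Q)\alpha^*=\sum_{i,j}p_{ij}\otimes\alpha_iQ\alpha_j^*.$$
The matrices $[\alpha_iQ\alpha_j^*]_{i,j}$ are positive, and they
exhaust $M_k(M_m(\cl T))^+$ because the $\alpha_i$ may be the block
rows of $I_{km}$. Thus $D_m=C(\cl S,M_m(\cl T))$. It follows that
\begin{equation}\label{level}
M_m(\cl S\otimes_{\max}\cl T)^+=(\cl S\otimes_{\max}M_m(\cl T))^+,
\end{equation}
and that a functional on $\cl S\otimes_{\max}\cl T$ is positive if and
only if it is nonnegative on $C(\cl S,\cl T)$.

One calls $\cl S$ $({\rm el},\max)$-nuclear if
$\cl S\otimes_{\max}\cl T\subset I(\cl S)\otimes_{\max}\cl T$ for all
$\cl T$, where $I(\cl S)$ is the injective envelope. This is
equivalent to condition (i) of Theorem \ref{main} below, because the
inclusion $\cl S\subset I(\cl S)$ extends to a unital completely
positive map on any $\cl S_2\supset\cl S$
\cite[Lemma 6.1]{KPTT2}. The WEP is, by definition, condition (iv) of
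that theorem.

We also need the extension theorem of M.~Riesz and Krein in its form
without an order unit. \emph{Let $C$ be a convex cone and $Y$ a
subspace in a real vector space $X$, with $X=Y-C$. Then a linear
functional $\tau$ on $Y$ which is nonnegative on $Y\cap C$ has a linear
extension to $X$ which is nonnegative on $C$.} This is the
Hahn--Banach theorem for the sublinear functional
$$p(x)=\inf\{\tau(y):y\in Y,\ y-x\in C\}.$$
Indeed, $p$ is finite because $x$ and $-x$ both lie in $Y-C$, and we
have $p=\tau$ on $Y$ and $p\le0$ on $-C$.

\section{Finite dimensional operator systems in the dual}

We denote by $\tau$ the evaluation functional
$$\tau:\cl S\otimes\cl S^*\to\bb C,\qquad \tau(x\otimes f)=f(x).$$
It satisfies $\tau(z^*)=\overline{\tau(z)}$. The following lemma is an
elementary relative of \cite[Corollary 4.5]{CE} and of the Effros
systems used in \cite{K}.

\begin{lem}\label{span}
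Suppose that $F=[f_{ij}]$ is a nonzero element of $M_n(\cl S^*)^+$.
Then $E={\rm span}\{f_{ij}\}$, with the matrix order inherited from
$\cl S^*$ and the unit $e=\sum_if_{ii}$, is an operator system.
Moreover, $\tau$ is positive on $\cl S\otimes_{\max}E$.
\end{lem}

\begin{proof}
Since $f_{ij}^*=f_{ji}$, the space $E$ is self-adjoint and the
surjection
$$q:M_n\to E,\qquad q([a_{ij}])=\sum_{i,j}a_{ij}f_{ij}$$
preserves adjoints. It sends $I_n$ to $e$. It is completely positive,
because $q_k$ takes a rank one positive matrix $vv^*$ to
$\gamma F\gamma^*$, where $\gamma\in M_{k,n}$ lists the coordinates of
$v\in\bb C^k\otimes\bb C^n$. Any $G\in M_k(E)_h$ equals $q_k(A)$ for
some self-adjoint $A$, and then
$$\|A\|\,I_k\otimes e-G=q_k(\|A\|I_{kn}-A)\ge0.$$
So $e$ is a matrix order unit. By \eqref{dual}, the cones of $E$ are
proper and closed, and in particular $e$ is Archimedean. The last
assertion says that $\tau\ge0$ on $C(\cl S,E)$, which is again
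\eqref{dual}.
\end{proof}

\section{From $({\rm el},\max)$-nuclearity to the WEP and back}

\begin{thm}[Han]\label{main}
For an operator system $\cl S$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $\cl S\otimes_{\max}\cl T\subset\cl S_2\otimes_{\max}\cl T$
whenever $\cl S\subset\cl S_2$ and $\cl T$ is an operator system.
\item[(ii)] $\cl S\otimes_{\max}E\subset\cl S_2\otimes_{\max}E$
whenever $\cl S\subset\cl S_2$ and $E$ is a finite dimensional
operator system.
\item[(iii)] For every (equivalently, for some) inclusion
$\cl S\subset B(H)$, one has
$\cl S\otimes_{\max}E\subset B(H)\otimes_{\max}E$ for all finite
dimensional operator systems $E$.
\item[(iv)] The canonical map $\iota:\cl S\to\cl S^{**}$ is a
composition of unital completely positive maps $\Phi:\cl S\to B(H)$
and $\Psi:B(H)\to\cl S^{**}$ for some Hilbert space $H$.
\end{enumerate}
\end{thm}

\begin{proof}
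The implications $\rm(i)\Rightarrow(ii)\Rightarrow(iii)$ are
specializations.

\medskip

$\rm(iii)\Rightarrow(iv).$ Let $\Phi:\cl S\subset B(H)$ be one
inclusion as in (iii). We apply the Riesz--Krein theorem to $\tau$,
with
$$X=(B(H)\otimes\cl S^*)_h,\qquad Y=(\cl S\otimes\cl S^*)_h,\qquad
C=C(B(H),\cl S^*).$$

By \eqref{jordan}, every element of $X$ is a sum of tensors
$b\otimes f$ with $b=b^*$ and $f\ge0$. Since
$$b\otimes f=\|b\|1\otimes f-(\|b\|1-b)\otimes f,$$
we have $X=Y-C$.

Now let $z=\sum b_{ij}\otimes f_{ij}$ be a nonzero element of
$Y\cap C$, with $[b_{ij}]$ and $[f_{ij}]$ positive, and let
$E={\rm span}\{f_{ij}\}$ be the operator system of Lemma \ref{span}.
Then $z$ is positive in $B(H)\otimes_{\max}E$ and lies in
$$(B(H)\otimes E)\cap(\cl S\otimes\cl S^*)=\cl S\otimes E.$$
By (iii), it is positive in $\cl S\otimes_{\max}E$. Hence
$\tau(z)\ge0$.

After complexification, we obtain a linear functional $\omega$ on
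$B(H)\otimes\cl S^*$ which extends $\tau$ and is nonnegative on $C$.
We put
$$\Psi(b)(f)=\omega(b\otimes f),\qquad b\in B(H),\ f\in\cl S^*.$$
For $0\le b\le1$ and $f\ge0$, we have
$0\le\Psi(b)(f)\le\omega(1\otimes f)=\|f\|$. By \eqref{jordan} and
linearity, $\Psi$ therefore takes its values in $\cl S^{**}$. By the
definition of the order on $\cl S^{**}$, the inequality $\omega\ge0$
on $C$ says that $\Psi$ is completely positive. Since $\omega$ extends
$\tau$, we have $\Psi\circ\Phi=\iota$, and in particular $\Psi$ is
unital.

\medskip

$\rm(iv)\Rightarrow(i).$ This direction is due to
\cite[Theorem 6.7]{KPTT2}, and we prove it by the same pairing.
Arveson's theorem \cite[Theorem 7.5]{P} extends $\Phi$ to a completely
positive map $\cl S_2\to B(H)$. Composing with $\Psi$ gives a
completely positive extension $\Theta:\cl S_2\to\cl S^{**}$ of $\iota$.

Let $\varphi$ be a state on $\cl S\otimes_{\max}\cl T$. By
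\eqref{dual}, the formula $g(t)=\varphi(\,\cdot\otimes t)$ defines a
completely positive map $g:\cl T\to\cl S^*$. The functional
$$\psi(y\otimes t)=\Theta(y)(g(t)),\qquad y\in\cl S_2,\ t\in\cl T,$$
extends $\varphi$. It is nonnegative on $C(\cl S_2,\cl T)$ because
$\Theta$ and $g$ are completely positive. So if
$z\in\cl S\otimes\cl T$ is positive in $\cl S_2\otimes_{\max}\cl T$,
then $\varphi(z)=\psi(z)\ge0$ for every state $\varphi$, and $z$ is
positive in $\cl S\otimes_{\max}\cl T$. The reverse implication
follows from $C(\cl S,\cl T)\subset C(\cl S_2,\cl T)$. Replacing
$\cl T$ by $M_m(\cl T)$ and using \eqref{level}, we get the same
conclusion at every matrix level.
\end{proof}

The proof of $\rm(iii)\Rightarrow(iv)$ works with any operator system
$\cl S_2\supset\cl S$ in place of $B(H)$, and the last paragraph uses
only $\Theta$. So we have also proved the relative version from
\cite{B,K}: a given inclusion $\cl S\subset\cl S_2$ is respected by all
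maximal tensor products if and only if $\iota$ has a completely
positive extension $\cl S_2\to\cl S^{**}$.

Lance's theorem now follows by the reduction in \cite{H}, which we
recall.

\begin{cor}[Lance]
A unital $C^*$-algebra $\cl A$ has the WEP if and only if
$\cl A\otimes_{C^*\max}\cl B\subset\cl A_2\otimes_{C^*\max}\cl B$ for
all unital $C^*$-algebras $\cl B$ and all unital inclusions of
$C^*$-algebras $\cl A\subset\cl A_2$.
\end{cor}

\begin{proof}
For unital $C^*$-algebras $\cl C,\cl B$ and an operator system $E$
with universal $C^*$-algebra $C_u^*(E)$, there are inclusions
$$\cl C\otimes_{\max}\cl B\subset\cl C\otimes_{C^*\max}\cl B,\qquad
\cl C\otimes_{\max}E\subset\cl C\otimes_{C^*\max}C_u^*(E)$$
\cite[Theorems 5.12, 6.4, 6.7]{KPTT1}. If $\cl A$ has the WEP, then
(i) and the first inclusion give the assertion, since unital complete
order embeddings are isometric. Conversely, take a faithful unital
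representation $\cl A\subset B(H)$ and apply the hypothesis with
$\cl A_2=B(H)$ and $\cl B=C_u^*(E)$. The second inclusion, for
$\cl C=\cl A$ and for $\cl C=B(H)$, then gives (iii).
\end{proof}

\begin{thebibliography}{KPTT2}

\bibitem[B]{B} A. Bhattacharya, \emph{Relative weak injectivity of
operator system pairs}, arXiv:1307.2598.

\bibitem[CE]{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and
operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem[H]{H} K. H. Han, \emph{On maximal tensor products and quotient
maps of operator systems}, J. Math. Anal. Appl. \textbf{384} (2011),
375--386; arXiv:1010.0380.

\bibitem[K]{K} A. S. Kavruk, \emph{Relative weak injectivity for
operator systems}, arXiv:1802.06917.

\bibitem[KPTT1]{KPTT1} A. S. Kavruk, V. I. Paulsen, I. G. Todorov and
M. Tomforde, \emph{Tensor products of operator systems}, J. Funct.
Anal. \textbf{261} (2011), 267--299; arXiv:0910.2210.

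\bibitem[KPTT2]{KPTT2} A. S. Kavruk, V. I. Paulsen, I. G. Todorov and
M. Tomforde, \emph{Quotients, exactness, and nuclearity in the operator
system category}, Adv. Math. \textbf{235} (2013), 321--360;
arXiv:1008.2811.

\bibitem[L1]{L1} E. C. Lance, \emph{On nuclear $C^*$-algebras},
J. Funct. Anal. \textbf{12} (1973), 157--176.

\bibitem[L2]{L2} E. C. Lance, \emph{Tensor products and nuclear
$C^*$-algebras}, Operator algebras and applications, Part 1, Proc.
Sympos. Pure Math. \textbf{38}, Amer. Math. Soc., 1982, 379--399.

\bibitem[P]{P} V. I. Paulsen, \emph{Completely bounded maps and
operator algebras}, Cambridge Studies in Advanced Mathematics
\textbf{78}, Cambridge University Press, 2002.

\bibitem[R]{R} R. A. Ryan, \emph{Introduction to tensor products of
Banach spaces}, Springer Monographs in Mathematics, Springer, 2002.

\end{thebibliography}

\end{document}
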